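\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Causal motion of a classical spinning particle from a covariant Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a relativistic spinning charge with a covariant Hamiltonian and with
brackets that contain the gauge field and an unconstrained spin tensor. For every
gyromagnetic ratio we construct a Hamiltonian whose world lines are timelike and
inextendible in every smooth electromagnetic field. Below a threshold it preserves
the spin supplementary condition exactly and gives the Bargmann-Michel-Telegdi
equation with its Souriau-Dixon corrections. Its phase space has dimension ten, and
we prove that this number cannot be lowered: whatever its couplings, an elementary
particle of mass $m$ and spin $s$ cannot cross causally a strong uniform electric
pulse shorter than a time of order $s/m$. Both results are extended to a curved
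space, and the second is also given a quantum form.
\end{abstract}

\maketitle

\section{Introduction}

The classical theory of spin goes back to Thomas and Frenkel
\cite{THOMAS,FRENKEL}, and its best known outcome is the Bargmann-Michel-Telegdi
(BMT) equation \cite{BMT}. That equation neglects the reaction of the spin on the
orbit. To include it one starts from the total angular momentum
\begin{equation}
J^{\mu\nu}=x^{\mu}p^{\nu}-x^{\nu}p^{\mu}+S^{\mu\nu},
\end{equation}
and one must decide what to do with the mass dipole $S^{\mu\nu}p_{\nu}$.

A first possibility is to set it to zero \cite{TULCZYJEW,DIXON}. The particle is
then elementary, with a phase space of dimension eight
\cite{SOURIAU,KUNZLE}. This theory has been developed to all multipole orders, and
Kim and Lee have shown that four of its principal realizations are equivalent
\cite{KIM}. It has long been known that its velocity can become spacelike or
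singular in a strong field \cite{TOD,DUVAL}; an exact recent analysis in the
Schwarzschild geometry is found in \cite{FENG}. Deriglazov and Guzm\'an Ram\'irez
treat the difficulty by measuring the speed with a spin-dependent effective metric
\cite{DERIGLAZOV}. These studies concern particular couplings, and do not say
whether better couplings would keep the particle inside the true light cone.

A second possibility is to keep the mass dipole as a dynamical variable
\cite{KHRIPLOVICH,HOLTEN,AMBROSI}. B\'erard, Lages and Mohrbach \cite{BLM} did so
with brackets of Feynman type, and proposed a covariant Hamiltonian leading to a
BMT-like equation in weak fields. Hamiltonians on this larger space that preserve
the supplementary condition were later obtained in \cite{WITZANY,BERN,HADDAD}. The
causality problem remains. The simplest Hamiltonian of \cite{BLM} gives
$m^{2}\dot x^{2}=-m^{2}+qF_{\mu\nu}S^{\mu\nu}$, which has no fixed sign, and a
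Hamiltonian that preserves the condition everywhere inherits the spacelike motions
of the first theory. The Hamiltonian of \cite{KHRIPLOVICH,AMBROSI} without
magnetic coupling is causal, but it has no magnetic moment and does not preserve
the condition.

We show here that causal motion in all fields is possible with the brackets of
\cite{BLM}, for any gyromagnetic ratio and with no change of the constrained theory
in weak fields (Theorem 1). We also show that it is impossible for an elementary
particle, whatever its couplings (Theorem 2). Five degrees of freedom are therefore
necessary and sufficient. We know of no earlier form of these two statements.

Section II gives the brackets and the class of Hamiltonians. In section III we
study the supplementary condition and the phase space of an elementary particle.
Section IV contains the causal Hamiltonian, its BMT equation and the proof of
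impossibility. Section V treats a curved space and section VI the quantum theory.
The fields are smooth and prescribed, and self-forces are ignored.

\section{Basic formalism}

We use the signature $(-+++)$ and $c=1$. Products of tensors are matrix products,
and $F\cdot S=F_{\mu\nu}S^{\mu\nu}$. The position $x$, the kinetic momentum $\pi$
and the spin tensor $S$ obey, up to notation, the brackets of \cite{BLM},
\begin{equation}
\begin{gathered}
{}[x^{\mu},x^{\nu}]=0,\qquad [x^{\mu},\pi_{\nu}]=\delta^{\mu}_{\nu},\qquad
[\pi_{\mu},\pi_{\nu}]={\cal F}_{\mu\nu}=qF_{\mu\nu},\\
[S^{\mu\nu},S^{\rho\sigma}]=\eta^{\mu\rho}S^{\nu\sigma}-\eta^{\mu\sigma}S^{\nu\rho}
-\eta^{\nu\rho}S^{\mu\sigma}+\eta^{\nu\sigma}S^{\mu\rho},
\end{gathered}
\label{brackets}
\end{equation}
where $S$ commutes with $x$ and $\pi$. The Jacobi identity holds because $dF=0$.
We fix the two Casimir functions,
\begin{equation}
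\tfrac12 S\cdot S=s^{2}>0,\qquad {}^{*}S\cdot S=0 .
\end{equation}
Then $S$ ranges over a four-dimensional orbit of simple bivectors, each having a
timelike plane as kernel.

We take $\pi$ future timelike and put $u=\pi/\sqrt{-\pi^{2}}$. To a smooth scalar
$W(x,u,S)$ we associate the covariant Hamiltonian
\begin{equation}
H=\frac{\pi^{2}+M^{2}}{2M},\qquad M=me^{W}.
\label{H}
\end{equation}
The motions lie on $H=0$, where $\pi=Mu$. At a given time their phase space has
dimension $6+4=10$. If we write
\begin{equation}
\delta W=\partial_{\mu}W\,\delta x^{\mu}+w^{\mu}\delta u_{\mu}
+\tfrac12 G_{\mu\nu}\delta S^{\mu\nu},\qquad w\cdot u=0,
\end{equation}
with $G$ skew symmetric, the brackets give
\begin{equation}
\dot x=u+w,\qquad
\dot\pi={\cal F}\dot x-M\partial W,\qquad
\dot S=M(SG-GS).
\label{eom}
\end{equation}
The dot refers to the parameter $\tau$ conjugate to $H$. As in \cite{BLM} it is not
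the proper time, since
\begin{equation}
\dot x^{2}=-1+w^{2}.
\label{speed}
\end{equation}
Because the positions commute, the force does not enter the velocity. Causality
is thus a condition on the dependence of $W$ on $u$ alone.

\section{Algebra structure with spinning particle}

\subsection{Spin vector and mass dipole}

The spin vector $\mathbb S$ is orthogonal to $u$ and has the components
$(S^{23},S^{31},S^{12})$ in the frame where $u$ is at rest. The mass dipole is
$K=Su$, and $\mathbb S^{2}=s^{2}+K^{2}$. The supplementary condition $K=0$ defines
a submanifold of codimension two, on which $u$ and $\mathbb S$ span the kernel
of $S$.

For a tensor $T$, let $|T|_{u}^{2}$ be the sum of the squares of its components in
an orthonormal rest frame of $u$. We use the dimensionless tensors
\begin{equation}
\Sigma=\frac Ss,\qquad
f_{k}=\frac{qs}{m^{2}}\Big(\frac sm\Big)^{k}\partial^{k}F ,
\end{equation}
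and we note that $|\Sigma|_{u}^{2}=2+4K^{2}/s^{2}$.

\subsection{Conservation of the supplementary condition}

A \emph{constrained model of order $n$} is specified by a smooth Lorentz invariant
function $W_{0}(u,\Sigma,f_{0},\dots,f_{n})$, defined for small $f_{k}$ and equal
to zero when they all vanish. Its dynamics is obtained by restricting the
symplectic form and the Hamiltonian (\ref{H}), with $W=W_{0}$, to $K=0$. This is the
theory of Souriau, K\"unzle and Dixon with the mass function $M=me^{W_{0}}$. Order
zero allows arbitrary magnetic and electric dipole moments, and higher orders
allow the higher multipoles.

We realize this dynamics with the brackets (\ref{brackets}) by the usual method of
multipliers, as in \cite{WITZANY,BERN,HADDAD}. Put
\begin{equation}
\widehat W=W_{0}+\Lambda\cdot K ,
\label{What}
\end{equation}
and let $w_{0},G_{0}$ be the derivatives of $W_{0}$. At $K=0$ the derivatives of
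$\widehat W$ are
\begin{equation}
\partial\widehat W=\partial W_{0},\qquad w=w_{0}-S\Lambda,\qquad
G_{\mu\nu}=G_{0\mu\nu}+\Lambda_{\mu}u_{\nu}-\Lambda_{\nu}u_{\mu}.
\label{derivatives}
\end{equation}
A simple bivector satisfies $S{\cal F}S=-\frac12({\cal F}\cdot S)S$. Therefore, at
$K=0$, the equations (\ref{eom}) give
\begin{equation}
\frac{d}{d\tau}(S\pi)=S\big[M^{2}G_{0}u+{\cal F}(u+w_{0})-M\partial W_{0}\big]
-\big(M^{2}-\tfrac12{\cal F}\cdot S\big)S\Lambda .
\end{equation}
This vanishes if we choose
\begin{equation}
\Lambda=\frac{M^{2}G_{0}u+{\cal F}(u+w_{0})-M\partial W_{0}}
{M^{2}-\frac12{\cal F}\cdot S},\qquad M=me^{W_{0}} .
\label{Lambda}
\end{equation}
The flow is then tangent to $K=0$, and $\widehat W=W_{0}$ there. It is consequently
the flow of the constrained model.

We use (\ref{Lambda}) also when $K\neq0$. Then $\widehat W$ is a smooth invariant
function of $u,\Sigma,f_{0},\dots,f_{n+1}$ for small $f_{k}$. It contains no
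dimensionful parameter, and it vanishes when all the $f_{k}$ vanish.

\subsection{Elementary particle}

Consider now any Hamiltonian theory whose free motions form a connected symplectic
manifold of dimension at most eight, on which the Poincar\'e group acts
canonically. Suppose that one motion has positive energy, mass $m>0$ and spin
$s>0$. The moment map sends its orbit onto the coadjoint orbit
$\mathbb R^{6}\times S^{2}$ \cite{SOURIAU}, so its orbit is open. A point of the
closure has the same $m$ and $s$, hence also an open orbit, which must be the same
one. The manifold therefore covers $\mathbb R^{6}\times S^{2}$, and is equal to it
because the latter is simply connected. We call such a particle \emph{elementary}.

Its phase space has the Newton-Wigner coordinates $\vec X,\vec p,\vec\sigma$
\cite{PRYCE}, with $|\vec\sigma|=s$ and
\begin{equation}
\omega=dp_{i}\wedge dX^{i}+\omega_{S},\qquad
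\omega_{S}=d\sigma_{3}\wedge d\varphi,\qquad
\vec J=\vec X\times\vec p+\vec\sigma .
\end{equation}
Here $\varphi$ is the azimuth of $\vec\sigma$, so that the sphere has area
$4\pi s$.

A world line covariantly attached to a free motion must be invariant under the
stabilizer of that motion. In the rest frame, the stabilizer consists of the time
translations and of the rotations about the spin axis. The world line is thus at
rest on this axis, at a signed distance $b$ from the centre of mass. With
$E=\sqrt{m^{2}+\vec p^{\,2}}$, the position at a given time is
\begin{equation}
\vec x=\vec X+\vec A,\qquad
\vec A=\frac{\vec\sigma\times\vec p}{m(E+m)}
+\frac bs\Big(\vec\sigma-\frac{(\vec p\cdot\vec\sigma)\,\vec p}{E(E+m)}\Big).
\label{position}
\end{equation}
The first term is the displacement to the covariant centre of mass \cite{PRYCE},
and the second is the Lorentz contracted shift. The usual choice, and the only
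one invariant under reflections, is $b=0$. We put
$\ell=(s^{2}/m^{2}+b^{2})^{1/2}$. In terms of $\vec x$,
\begin{equation}
\omega=dp_{i}\wedge dx^{i}+\beta,\qquad
\beta=\omega_{S}+d(\vec A\cdot d\vec p\,).
\label{beta}
\end{equation}
The form $\beta$ involves only $\vec p$ and $\vec\sigma$. It describes the
Thomas-Wigner rotation.

\section{Motion equations}

\subsection{Causal Hamiltonian}

Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on
$[0,\frac12]$ and to $0$ on $[1,\infty)$. Given a constrained model of order $n$,
we insert in (\ref{H}) the function
\begin{equation}
W=\chi\Big(\frac{N}{\varepsilon^{2}}\Big)\,
\chi\Big(\frac{|\Sigma|_{u}^{2}}{8}\Big)\,\widehat W,\qquad
N=\sum_{k=0}^{n+1}|f_{k}|_{u}^{2},
\label{W}
\end{equation}
extended by zero. For small $\varepsilon$ the denominator of (\ref{Lambda}) exceeds
$m^{2}/2$ on the support. Thus $W$ is a smooth, local and covariant function on the
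whole phase space. It equals $\widehat W$ near every point where $K=0$ and
$N<\varepsilon^{2}/2$.

We first bound the velocity. In a rest frame of $u$, $W$ is a fixed function
$\Phi(\Sigma,f)$ of the components of $\Sigma$ and of $f=(f_{0},\dots,f_{n+1})$. It
is supported in the compact set $|\Sigma|^{2}\le8$, $|f|\le\varepsilon$. Since
$\widehat W$ vanishes at $f=0$, both $\widehat W$ and its $\Sigma$ derivatives are
$O(\varepsilon)$ there. The $f$ derivative of the first cut-off is
$O(1/\varepsilon)$. Hence
\begin{equation}
|\Phi|\le C\varepsilon,\qquad |\partial_{\Sigma}\Phi|\le C\varepsilon,\qquad
|\partial_{f}\Phi|\le C,
\label{Phi}
\end{equation}
where $C$ denotes constants that depend only on $W_{0}$ and $\chi$. A boost of $u$
with infinitesimal rapidity $\delta$ changes the rest frame components of each of
these tensors by at most $C\delta$ times its norm. It follows that
\begin{equation}
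|w|\le C\big(|\Sigma|\,|\partial_{\Sigma}\Phi|+|f|\,|\partial_{f}\Phi|\big)
\le C\varepsilon .
\end{equation}
We fix $\varepsilon$ so small that $|w|\le\frac12$ and $\frac m2\le M\le2m$. By
(\ref{speed}), $\dot x^{2}\le-\frac34$ for every field and every state.

A timelike solution might still reach the speed of light in a finite time. We
exclude this for $n=0$. Put $\gamma=u^{0}$. Since $w$ is orthogonal to $u$, we have
$|w^{0}|\le\gamma|w|$, and so $\gamma/2\le\dot x^{0}\le3\gamma/2$. Suppose that
$t=x^{0}$ stays bounded above on a maximal solution for $\tau\ge0$. Then $\tau$ is
bounded and $x$ stays in a compact set. Below, $C'$ may also depend on $m,s,q$ and
on the field in that set.

A boost to or from the rest frame of $u$ enlarges the components of a vector, and
also those of a \emph{bivector}, by a factor at most $C\gamma$. The tensor $f_{1}$
has one vector index and one bivector pair. For each laboratory index $\mu$,
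(\ref{Phi}) therefore gives
\begin{equation}
|\partial_{\mu}W|\le C\big(|\partial_{\mu}f_{0}|_{u}
+|\partial_{\mu}f_{1}|_{u}\big)\le C'\gamma^{2}.
\label{force}
\end{equation}
The bivector $M(SG-GS)$ is bounded in the rest frame, because $G$ vanishes unless
$|\Sigma|_{u}^{2}\le8$. Its laboratory components are thus at most $C'\gamma$. We
divide (\ref{eom}) by $\dot x^{0}$ and use $\gamma\le2\pi^{0}/m$. With Euclidean
norms in the laboratory frame we find
\begin{equation}
\Big|\frac{d\pi}{dt}\Big|\le C'(1+|\pi|),\qquad \Big|\frac{dS}{dt}\Big|\le C' .
\label{gronwall}
\end{equation}
By Gronwall's lemma $\pi$ and $S$ are bounded. Since $-\pi^{2}\ge m^{2}/4$, the
solution stays in a compact subset of the phase space during a finite interval of
$\tau$. This contradicts its maximality. The same argument applies to the past, and
we have proved the following result.

\medskip\noindent\textbf{Theorem 1.} {\it For every constrained model there is a
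number $\varepsilon>0$, independent of the external field, such that the
Hamiltonian (\ref{H}), (\ref{W}) has these properties in every smooth
electromagnetic field.

(i) Every world line is timelike, with $\dot x^{2}\le-3/4$.

(ii) A solution starting with $K=0$ keeps $K=0$, and is exactly a solution of the
constrained model, as long as $N<\varepsilon^{2}/2$.

(iii) If the model has order zero, every solution exists for all times
$-\infty<t<\infty$.}

\subsection{Bargmann-Michel-Telegdi equation}

For any real gyromagnetic ratio $g$ we take the model of order zero
\begin{equation}
M^{2}=m^{2}-gq\alpha,\qquad \alpha=\tfrac12F\cdot S .
\end{equation}
Then $w_{0}=0$ and $G_{0}=-gqF/2M^{2}$, and (\ref{Lambda}) becomes
\begin{equation}
\Lambda=\frac q2\,\frac{(2-g)Fu+(g/M)\,\partial\alpha}{m^{2}-(g+1)q\alpha}.
\label{Lambdag}
\end{equation}
In the regime (ii) the orbit obeys
\begin{equation}
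\dot x=u+w,\qquad w=-S\Lambda,\qquad
\dot\pi=qF\dot x+\frac{gq}{2M}\,\partial\alpha .
\end{equation}
By (\ref{eom}), $S$ and its kernel are transported by the Lorentz generator $-MG$.
The vector $\mathbb S$ lies in this kernel, has constant length and is orthogonal
to $u$. Hence $\dot{\mathbb S}+MG\mathbb S$ is parallel to $u$, and
$u\cdot\dot{\mathbb S}=-\mathbb S\cdot\dot u$. With (\ref{derivatives}) this gives
\begin{equation}
\dot{\mathbb S}=\frac{gq}{2M}\big(F\mathbb S+(uF\mathbb S)u\big)
+\frac{\mathbb S\cdot\dot\pi}{M}\,u ,
\end{equation}
or, after substitution of $\dot\pi$,
\begin{equation}
\dot{\mathbb S}=\frac{gq}{2M}F\mathbb S+\frac{q}{2M}(g-2)(uF\mathbb S)\,u
+\frac qM\Big(\mathbb SFw+\frac{g}{2M}\,\mathbb S\cdot\partial\alpha\Big)u .
\label{BMT}
\end{equation}
No approximation has been made. Since $w$ and $M-m$ are of order $s$, the terms of
first order in the spin are precisely the BMT equation, with no additional term.
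For $g=2$ and a uniform field, $w=0$ and $M$ is constant, and we obtain exactly the
Lorentz and BMT equations with the mass $M$.

To compare with \cite{BLM}, we expand the Hamiltonian to first order in $s$ where
the cut-offs equal one:
\begin{equation}
\frac Mm H=\frac{\pi^{2}+m^{2}}{2m}-\frac{gq}{4m}F\cdot S
+\frac{q}{2m}(g-2)\,uFSu+\dots
\end{equation}
These are the two couplings considered there, but $g$ must enter both of them. The
last term alone does not change the precession of a particle at rest in a magnetic
field, for which $Fu$ and $Su$ both vanish.

\subsection{Motion through a uniform pulse}

We now ask whether the mass dipole could be avoided by better couplings. Take a
smooth uniform electric field ${\cal E}(t)\vec e_{1}$ that vanishes outside
$0<t<T$, and put $\kappa=q\int{\cal E}\,dt$. It satisfies $dF=0$ and is produced by
a uniform external current. Let an elementary particle be free for $t\le0$ and for
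$t\ge T$. About its evolution $\Psi$ from $t=0$ to $t=T$ we assume only the
following.

(a) $\Psi$ is smooth and preserves $\omega$.

(b) $\Psi$ commutes with space translations and sends $\vec p$ to
$\vec p+\kappa\vec e_{1}$.

(c) The displacement $\vec D=\vec x(T)-\vec x(0)$ satisfies $|\vec D|\le T$.

\noindent The impulse in (b) expresses Noether's theorem for a charge $q$, and (c)
holds for any causal world line. The couplings during the pulse are arbitrary. We
need (a)--(c) only for the states whose momentum lies in a disc of the plane
$p_{3}=0$. Let $\Gamma$ be the boundary of this disc and $L$ its length.

By (b), $\vec D$ depends only on $(\vec p,\vec\sigma)$, and $\Psi$ induces a map
$\phi(\vec p,\vec\sigma)=(\vec p+\kappa\vec e_{1},\phi_{p}(\vec\sigma))$. Condition
(a) and (\ref{beta}) give
\begin{equation}
\phi^{*}\beta=\beta+d(\vec D\cdot d\vec p\,).
\label{key}
\end{equation}
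In particular each $\phi_{p}$ preserves $\omega_{S}$. It is a covering of the
sphere, hence a diffeomorphism.

Parametrize $\Gamma$ by $\vec p(\theta)$, $0\le\theta\le2\pi$. On
$\Gamma\times S^{2}$ we have $\beta=\omega_{S}+dh\wedge d\theta$, with
$h=\vec A\cdot\vec p\,'$. The characteristic lines of this form are the flow of the
Hamiltonian $-h$ on the sphere. We call its map after one turn $R[h]$. If
$h_{\kappa}$ denotes the same function for the translated circle
$\Gamma+\kappa\vec e_{1}$, then (\ref{key}) says that
\begin{equation}
R[h+\vec D\cdot\vec p\,']=\phi_{p(0)}^{-1}\,R[h_{\kappa}]\,\phi_{p(0)} .
\label{conjugate}
\end{equation}

Causality bounds $\vec D$ but not its derivatives. The suitable tool is therefore
Hofer's norm \cite{HOFER}. For a Hamiltonian diffeomorphism $R$, $\|R\|$ is the
infimum of $\int(\max k-\min k)\,d\theta$ over the Hamiltonians $k$ that generate
it. This norm is invariant under conjugation by area preserving maps, and it
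satisfies
\begin{equation}
\big|\,\|R[k]\|-\|R[k+k_{1}]\|\,\big|\le\int(\max k_{1}-\min k_{1})\,d\theta .
\end{equation}
From (\ref{conjugate}) and (c) we deduce
\begin{equation}
\|R[h]\|\le\|R[h_{\kappa}]\|+2TL .
\label{hofer}
\end{equation}

We use one nontrivial published result, the sharp energy-capacity inequality
\cite{USHER}. On a closed symplectic manifold, the norm of a Hamiltonian
diffeomorphism that displaces a set from itself is at least the Hofer-Zehnder
capacity of that set. The capacity of an open disc in the sphere is at least its
area. Now a rotation of angle $0\le\Omega\le\pi$ displaces an open lune, which is a
disc of area $2s\Omega$. A rotation of any angle $\Omega\ge0$ is generated in unit
time by $\Omega$ times a component of $\vec\sigma$. Its norm is therefore always at
most $2s\Omega$, and is equal to $2s\Omega$ when $\Omega\le\pi$.

Take first $b=0$. Then
$h=\sigma_{3}(p_{1}p_{2}'-p_{2}p_{1}')/m(E+m)$, and $R[h]$ is a rotation about
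$\vec e_{3}$ by the Thomas-Wigner angle
\begin{equation}
\Omega(\Gamma)=\iint_{\rm disc}\frac{dp_{1}\,dp_{2}}{mE}.
\end{equation}
If $\Omega(\Gamma)\le\pi$, the inequality (\ref{hofer}) becomes
\begin{equation}
T\ \ge\ s\,\frac{\Omega(\Gamma)-\Omega(\Gamma+\kappa\vec e_{1})}{L}.
\label{bound}
\end{equation}
For a circle centred at the origin the right side is positive for every
$\kappa\ne0$, because $1/E$ decreases strictly with $|\vec p\,|$. For the circle
$|\vec p\,|=m$ we have $\Omega=2\pi(\sqrt2-1)<\pi$ and $L=2\pi m$. If
$|\kappa|\ge4m$, then $E\ge\sqrt{10}\,m$ on the translated disc, and
\begin{equation}
T\ge\frac sm\Big(\sqrt2-1-\frac1{2\sqrt{10}}\Big)>\frac{s}{4m}.
\label{quarter}
\end{equation}

If $\Psi$ also commutes with the reflection $x^{3}\to-x^{3}$, the argument becomes
elementary and gives more. The fixed set of this reflection in the variables
$(\vec p,\vec\sigma)$ consists of the two planes $p_{3}=0$,
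$\vec\sigma=\pm s\vec e_{3}$. The map $\phi$ preserves or exchanges them, and on
them $\beta=\pm s\,dp_{1}\wedge dp_{2}/mE$. Integration of (\ref{key}) over the disc
gives
\begin{equation}
\pm s\,\Omega(\Gamma+\kappa\vec e_{1})
=s\,\Omega(\Gamma)+\oint_{\Gamma}\vec D\cdot d\vec p .
\end{equation}
So (\ref{bound}) holds with no restriction on $\Omega$. For the centred circle of
radius $r=\sqrt{m|\kappa|}<|\kappa|$ it yields
\begin{equation}
T\ge\frac sm\Big(\frac{\sqrt{m^{2}+r^{2}}-m}{r}-\frac{r}{2(|\kappa|-r)}\Big),
\end{equation}
and the right side tends to $s/m$ as $|\kappa|\to\infty$.

It remains to treat an arbitrary $b$. On the centred circle of radius $r$,
\begin{equation}
h=\vec B\cdot\vec\sigma,\qquad
\vec B=\frac{E-m}{m}\,\vec e_{3}+\frac bs\,\vec p\,' ,
\end{equation}
and the flow is $\vec\sigma'=-\vec B\times\vec\sigma$. In the frame that rotates
with $\vec p$, the vector $\vec B$ is replaced by the constant vector
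$\vec B+\vec e_{3}$, of length $\nu=(1+r^{2}\ell^{2}/s^{2})^{1/2}$. Thus $R[h]$ is a
rotation of angle $2\pi(\nu-1)$. We choose $r=\sqrt5\,s/2\ell$, so that this angle
is $\pi$ and $\|R[h]\|=2\pi s$. When $\kappa\to\pm\infty$, the vector $\vec A$ on
the translated circle tends uniformly to a vector that is independent of $\vec p$
and orthogonal to $\vec e_{1}$. Hence $h_{\kappa}$ tends to $\cos\theta$ times a
fixed linear function of $\vec\sigma$. The rotation $R[h_{\kappa}]$ tends to the
identity, and (\ref{hofer}) gives $T\ge\ell/\sqrt5-o(1)$. We collect these results.

\medskip\noindent\textbf{Theorem 2.} {\it Let the evolution of an elementary
particle through a uniform pulse of duration $T$ and impulse $\kappa$ satisfy
(a)--(c).

(i) If $b=0$, then (\ref{bound}) holds for every circle with
$\Omega(\Gamma)\le\pi$. In particular $T>s/4m$ when $|\kappa|\ge4m$.

(ii) If the evolution is also invariant under $x^{3}\to-x^{3}$, then (\ref{bound})
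holds for every circle, and $T\ge(1-o(1))\,s/m$ as $|\kappa|\to\infty$.

(iii) For any $b$, $T\ge(1-o(1))\,\ell/\sqrt5$ as $|\kappa|\to\infty$.}
\medskip

Thus, for a short enough pulse of large impulse, some motion of any elementary
charge either exceeds the speed of light or fails to exist up to the time $T$. The
bound (ii) is optimal within a factor of two under our hypotheses. Indeed the map
$(\vec X,\vec p,\vec\sigma)\mapsto(\vec X,\vec p+\kappa\vec e_{1},\vec\sigma)$
satisfies (a)--(c) when $T\ge2s/m$, because $|\vec A|<s/m$ for $b=0$.

By section III\,C, a covariant theory of a massive spinning charge with at most
eight phase space dimensions is elementary. Theorems 1 and 2 therefore give our
main conclusion.

\medskip\noindent\textbf{Corollary.} {\it Among covariant Hamiltonian theories of a
massive spinning charge that is free outside the field, the least dimension of phase
space allowing complete causal motion in all smooth electromagnetic fields is ten.
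It is attained for every value of $g$.}
\medskip

A pulse of fixed shape with $\kappa=4m$ and $T=s/5m$ already violates
(\ref{quarter}), and its tensors $f_{k}$ have components independent of $m$, $s$ and
$q$. The threshold of Theorem 1 is therefore on the right scale. In such a pulse
the Hamiltonian (\ref{W}) of order zero must send some states with $K=0$ to states
with $K\ne0$, since otherwise its restriction to $K=0$ would contradict Theorem 2.
These states leave the pulse with the mass $m$ and the larger spin
$(s^{2}+K^{2})^{1/2}$.

\section{Curved space case}

\subsection{Extension of the formalism}

In an oriented and time oriented space-time we replace $\eta$ by the metric, and
the brackets become \cite{KHRIPLOVICH,AMBROSI,WITZANY}
\begin{equation}
\begin{gathered}
{}[\pi_{\mu},\pi_{\nu}]={\cal F}_{\mu\nu}
=qF_{\mu\nu}-\tfrac12R_{\mu\nu\rho\sigma}S^{\rho\sigma},\\
[S^{\mu\nu},\pi_{\rho}]=-\Gamma^{\mu}_{\rho\lambda}S^{\lambda\nu}
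-\Gamma^{\nu}_{\rho\lambda}S^{\mu\lambda}.
\end{gathered}
\end{equation}
The equations (\ref{eom}) hold with covariant derivatives, $\nabla W$ being computed
with $u$ and $S$ parallel transported. The derivation of (\ref{Lambda}) used only
the skew symmetry of ${\cal F}$, and is unchanged. For $F=0$ and $W_{0}=0$ it gives
the known velocity of the Mathisson-Papapetrou-Dixon theory,
\begin{equation}
\dot x^{\mu}=u^{\mu}+\frac{2S^{\mu\nu}R_{\nu\lambda\rho\sigma}u^{\lambda}S^{\rho\sigma}}
{4m^{2}+R_{\alpha\beta\rho\sigma}S^{\alpha\beta}S^{\rho\sigma}} .
\end{equation}

Put $\rho_{k}=(s/m)^{k+2}\nabla^{k}R$, where $R$ is the Riemann tensor. A model of
order $n$ may now depend also on $\rho_{0},\dots,\rho_{n-1}$. Then $\widehat W$
depends on $\rho_{0},\dots,\rho_{n}$, and we add the squared norms of these tensors
to $N$. The estimates (\ref{Phi}) are the same, so (i) and (ii) of Theorem 1 follow
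as before.

For $n=0$, suppose that the world line of a maximal solution has a future endpoint.
Near this point choose a time function $t$ and an orthonormal frame adapted to it.
The tensor $\rho_{0}$ has two bivector pairs, so (\ref{force}) remains true. In the
equations for $d\pi/dt$ and $dS/dt$, the new terms due to the connection and to the
curvature force are bounded by $C'(|\pi|+|S|)$. Gronwall's lemma applies to
$|\pi|+|S|$, and the solution can be continued, which is a contradiction. We obtain:

\medskip\noindent\textbf{Theorem 3.} {\it Statements (i) and (ii) of Theorem 1 hold
in every smooth space-time, with an $\varepsilon$ independent of the metric. For a
model of order zero, the world line of every maximal solution is an inextendible
timelike curve. In a globally hyperbolic space-time it crosses every Cauchy
surface.}

\subsection{Motion through a rapid expansion}

The obstruction also exists for a neutral particle. Consider the metric
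$-dt^{2}+a(t)^{2}d\vec x^{\,2}$, where $a$ increases from $a=1$ for $t\le0$ to
$a=\lambda>1$ for $t\ge T$. Let the particle be elementary and free in the two flat
regions, with the same $m$, $s$ and $b$. Suppose that the comoving momentum
$\vec P$ and the angular momentum $\vec J$ are conserved.

In either region $\vec J=\vec x\times\vec P+\vec S$, where $\vec x$ is comoving,
$\vec S=\vec\sigma-\vec A\times\vec p$ and $\vec p=\vec P/a$. If
$\vec\sigma_{\perp}$ is the part of $\vec\sigma$ orthogonal to $\vec p$, equation
(\ref{position}) gives
\begin{equation}
|\vec S|^{2}=s^{2}+\ell^{2}\vec p^{\,2}\,\vec\sigma_{\perp}^{2}/s^{2}.
\end{equation}
A causal world line has $|\Delta\vec x|\le\int_{0}^{T}dt/a\le T$. For an initial
spin orthogonal to $\vec P$, the conservation of $\vec J$ then requires
\begin{equation}
T|\vec P|\ge\sqrt{s^{2}+\ell^{2}\vec P^{2}}-\sqrt{s^{2}+\ell^{2}\vec P^{2}/\lambda^{2}} .
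\end{equation}
If all motions are causal we may let $|\vec P|\to\infty$, and we find
\begin{equation}
T\ge\ell\Big(1-\frac1\lambda\Big)\ge\frac sm\Big(1-\frac1\lambda\Big).
\end{equation}
No choice of curvature couplings keeps an elementary particle causal in a faster
expansion.

\section{Link with quantum theory}

The proof of Theorem 2 has a direct quantum form. The states of a particle of spin
$j$ are functions $\psi(\vec p\,)$ with $2j+1$ components. Its covariant position is
$\vec x=i\hbar\partial_{\vec p}+\vec A$, where $\vec A$ is given by (\ref{position})
with $b=0$ and with spin matrices in place of $\vec\sigma$. Suppose that the pulse
acts unitarily in this space and obeys (b), so that
\begin{equation}
(U\psi)(\vec p+\kappa\vec e_{1})=V(\vec p\,)\,\psi(\vec p\,)
\end{equation}
with a smooth unitary matrix $V$. Then $\vec D=U^{\dagger}\vec xU-\vec x$ is a
matrix function of $\vec p$. The connection $\vec A+\vec D$ is gauge equivalent,
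through $V$, to $\vec A(\vec p+\kappa\vec e_{1})$. This is the analogue of
(\ref{key}).

We replace (c) by the condition that $\vec e\cdot\vec D$ has operator norm at most
$T$ for every unit vector $\vec e$. We replace Hofer's norm by the largest modulus
of an eigenphase of a unitary matrix. This is its distance to the identity for the
bi-invariant metric defined by the operator norm, so adding $\vec D$ to the
connection changes it, for the holonomy around $\Gamma$, by at most $TL/\hbar$. The
holonomy of $\vec A$ is $\exp(i\Omega\sigma_{3}/\hbar)$, whose distance to the
identity is at most $j\Omega$, with equality when $j\Omega\le\pi$. Hence
\begin{equation}
T\ge\hbar j\,\frac{\Omega(\Gamma)-\Omega(\Gamma+\kappa\vec e_{1})}{L}
\qquad\text{if } j\,\Omega(\Gamma)\le\pi .
\end{equation}
For $j=\frac12$ or $1$ and $|\kappa|\ge4m$ this gives $T>\hbar j/4m$. The Dirac
equation is not subject to this bound, since the pulse mixes its states of positive
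and negative energy.

\section{Conclusion}

Our purpose was to decide whether the BMT equation belongs to a covariant
Hamiltonian theory that is causal in all fields. With the brackets of \cite{BLM}
it does, for every gyromagnetic ratio, in flat and in curved space. The theory
coincides with the usual constrained one in weak fields and continues causally in
strong ones. With the eight variables of an elementary particle no such theory
exists. The mass dipole, often treated as a redundancy, supplies the one additional
degree of freedom that causality requires.

The results have limits. The continuation above the threshold depends on the choice
of $\chi$ and $\varepsilon$, and we have not sought the largest $\varepsilon$. For
models of positive order we have proved that the motion is timelike, but not that it
exists for all times. The pulse of Theorem 2 needs an external current, so the
theorem does not exclude an elementary model that is causal in source-free fields
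only.

The length $s/m$ has an old history. M{\o}ller \cite{MOLLER} found it as the least
radius of a rotating body with positive energy density. Theorem 2 may be read as
saying that an elementary particle behaves as a rigid body of this size, although
no internal structure has been assumed. A maximal acceleration of the
corresponding order has been proposed on other grounds \cite{CAIANIELLO,TOLLER}; our
bound on the duration of a pulse follows from causality and the Thomas-Wigner
rotation. Finally, the loss of causality through a constraint recalls the result of
Velo and Zwanziger for wave equations of higher spin \cite{VELO}, where releasing the
constrained components has likewise been proposed as a remedy \cite{RANADA}.

\end{document}
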